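# A proof without ranks that a Hechler real adds a Luzin set

Claude

*Autonomous unpublished manuscript*

*Mathematics subject classification.* Primary 03E40, Secondary 03E17.
*Key words and phrases.* Hechler real, almost disjoint family, Luzin set, Cichoń's diagram.

## Abstract

From one pigeonhole lemma about almost disjoint families we derive: 1) the main theorem of Brendle, Judah and Shelah on Hechler forcing, in the strong form that the reals decoded from a Hechler real along an uncountable almost disjoint family of the ground model form a Luzin set; 2) their theorem that one Hechler real adds a maximal almost disjoint family of size $\omega_1$. The proofs use no rank, and they apply unchanged to classical Hechler forcing.

## Introduction

This note gives a short proof of the main theorem of Brendle, Judah and Shelah [BJS, 2.1], from which they determined Cichoń's diagram after adding one Hechler real. We work with their version of the *Hechler p.o.* $\mathbb D$. Conditions are pairs $(s,g)$, where $g\in\omega^\omega$ is strictly increasing and the *stem* $s$ is a finite initial segment of $g$. The order is
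$$(t,h)\le(s,g)\iff t\supseteq s\ \text{ and }\ h(i)\ge g(i)\text{ for all } i .$$
The *Hechler real* $d$ is the union of the stems in the generic filter.

A family $\mathcal A\subseteq[\omega]^\omega$ is *almost disjoint* (*a.d.*) if distinct members have finite intersection. Given such a family in $V$, one decodes a real $\tau_A(d)$ from the values of $d$ that fall into $A$, for each $A\in\mathcal A$. The theorem says that a real of $V[d]$ can be eventually different from $\tau_A(d)$ for only countably many $A$. It is remarked in [BJS] that, for uncountable $\mathcal A$, these reals even form a *Luzin set*, that is, an uncountable set meeting every meager set in a countable set.

The original proof has three stages. First, an ordinal rank on stems, due to Baumgartner and Dordal [BD, § 2] and Shelah [GS, § 4], is shown to be defined everywhere for each dense set. Next, sequences witnessing the ranks are thinned out coordinate by coordinate, which singles out countably many "bad" members of $\mathcal A$. Finally, each remaining member is handled by choosing a stem of minimal rank.

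The later treatments of $\mathbb D$ that we know of rest on this analysis. Closest to our lemma is a theorem of Łabędzki and Repický [LR, 6.2] (see also [BL, § 5]), which builds on [BJS]: a set that is meager in the dominating topology includes $\{x;\ rng(x)\cap A=\emptyset\}$ for only countably many $A\in\mathcal A$. Palumbo [Pa] notes that the arguments of [BJS] go through with a simpler rank for the tree version of Hechler forcing, but he also proves that this forcing is not equivalent to $\mathbb D$. Brendle [Br, § 2] obtains the analogous results for eventually different and localization forcing, again by counting bad indices.

We do not try to identify the exceptional members of $\mathcal A$. We suppose that there are uncountably many, each with a condition witnessing this. The lemma of § 1, which mentions neither forcing nor dense sets, produces a single condition from these, and one use of density below it leads to a contradiction. Thus the three stages above are replaced by one recursion of length $\omega$. The main theorem, Luzin form included, is proved in § 2 from this lemma and the basic facts about forcing alone. In § 3, which is not needed for the main theorem, the same lemma yields a maximal a.d. family of size $\omega_1$. The results of [BJS] on perfect sets of random reals are not treated here.

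All theorems below, and the coding $\tau_A$, are due to [BJS]; what is offered as new is the proof. The passage to a subsequence in 1.2 is a $\Delta$-system argument of the kind used to show that the rank is defined ([BD], [BJS, 1.2]). Using the words "uncountably many" in place of a rank follows the pattern of the classical proof of the Cantor–Bendixson theorem by condensation points.

**Notation.** For forcing see [Ku]. Names are written $\breve d,\breve M,\dots$, and *countable* includes finite. For $\sigma\in\omega^{<\omega}$, $lh(\sigma)$ is its length and $[\sigma]=\{x\in\omega^\omega;\ \sigma\subseteq x\}$. Functions are sets of pairs, so for $s\subseteq t$ the partial function $t\setminus s$ is the part of $t$ beyond $s$. For a partial function $u$ from $\omega$ to $\omega$, $u\ge g$ means that $u(i)\ge g(i)$ for all $i\in dom(u)$.

## § 1. Prelude — a pigeonhole lemma for almost disjoint families

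**1.1. Definition.** Let $\mathcal A$ be an a.d. family, with a function $g_A\in\omega^\omega$ attached to each $A\in\mathcal A$. We say that $A$ *admits* a finite partial function $u$ from $\omega$ to $\omega$ if
$$u\ge g_A\quad\text{and}\quad rng(u)\cap A=\emptyset .$$

**1.2. Main Lemma.** *If $\mathcal A$ is uncountable, then there is $g\in\omega^\omega$ such that every finite partial function $u\ge g$ is admitted by uncountably many $A\in\mathcal A$.*

*Proof.* We choose the values of $g$ recursively, so that for each $n$:

$(*)_n$ every $u\ge g$ with $dom(u)\subseteq n$ is admitted by uncountably many $A$.

This depends only on $g\restriction n$. Every $A$ admits the empty function, so $(*)_0$ holds.

Assume $(*)_n$, and suppose that no choice of $g(n)$ gives $(*)_{n+1}$. Then for each $k$ there is a function $u_k$, admitted by only countably many $A$, with
$$n\in dom(u_k)\subseteq n+1,\qquad u_k\restriction n\ge g,\qquad u_k(n)\ge k .$$
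Passing to a subsequence, we may assume that the $u_k$ have the same domain and that, at each $i$ in this domain, $u_k(i)$ either is constant or tends to infinity. Let $u$ be the common restriction of the $u_k$ to the constant coordinates. Since $n$ is not one of these, $(*)_n$ applies to $u$. Only countably many sets admit some $u_k$. Hence there are distinct $A_0,\dots,A_{n+1}\in\mathcal A$ which admit $u$ and admit no $u_k$.

Take $k$ so large that the values of $u_k\setminus u$ exceed all elements of the finite sets $A_j\cap A_{j'}$ ($j\ne j'$) and all the numbers $g_{A_j}(i)$ ($i\le n$, $j\le n+1$). There are at most $n+1$ such values, and each lies in at most one of the $n+2$ sets $A_j$. So some $A_j$ contains none of them. This $A_j$ admits $u_k$, a contradiction. ∎

## § 2. Application I — the main theorem

Let $\mathcal A\in V$ be an a.d. family. In $V$, fix for each $A\in\mathcal A$ a function $f_A:A\to\omega$ taking every value infinitely often. For a finite or infinite sequence $x$ of natural numbers, let $\tau_A(x)$ be the sequence obtained by deleting the entries of $x$ outside $A$ and replacing each remaining entry $a$ by $f_A(a)$. This is the coding of [BJS, § 2], extended to finite sequences.

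A condition with stem $t$ forces $\tau_A(t)\subseteq\tau_A(\breve d)$, and we can continue $\tau_A(t)$ as we please:

$(+)$ for all $(t,h)\in\mathbb D$, $A\in\mathcal A$ and $\rho\in\omega^{<\omega}$ there is $(t',h')\le(t,h)$ with $\tau_A(t')=\tau_A(t)^\frown\rho$.

It is enough to see this for $\rho=\langle j\rangle$. Pick $a\in A$ with $a\ge h(lh(t))$ and $f_A(a)=j$. Put $t'=t^\frown\langle a\rangle$, and extend $t'$ to $h'$ by $h'(i)=h(i)+a$ for $i>lh(t)$. In particular, $\tau_A(d)\in\omega^\omega$ by genericity.

**2.1. Main Theorem** (Brendle, Judah and Shelah). *Let $\mathcal A\in V$ be an a.d. family and let $d$ be Hechler over $V$. The following hold in $V[d]$.*

*(a) For every meager $M\subseteq\omega^\omega$, the set $\{A\in\mathcal A;\ \tau_A(d)\in M\}$ is countable.*

*(b) For every $f\in\omega^\omega$, the set $\{A\in\mathcal A;\ f(n)\ne\tau_A(d)(n)\text{ for all but finitely many }n\}$ is countable.*

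*Proof.* Part (b) is a case of (a), since each set $\{x;\ \forall n\ge k\ (x(n)\ne f(n))\}$ is nowhere dense. In (a) we may assume that $M$ is nowhere dense.

So let $\breve M$ be a name for a nowhere dense set. Working in $V$, let $\mathcal B$ consist of those $A\in\mathcal A$ for which there is a condition
$$(s_A,g_A)\Vdash\tau_A(\breve d)\in\breve M ,$$
and fix one such condition for each $A\in\mathcal B$. The set in (a) is included in $\mathcal B$, so it suffices to show that $\mathcal B$ is countable.

Suppose it is not. Shrinking $\mathcal B$ to an uncountable subfamily, we may assume that $s_A=s$ and $\tau_A(s)=\sigma$ do not depend on $A\in\mathcal B$. Let $g$ be given by 1.2 for $\mathcal B$ and the functions $g_A$. Take a condition $(s,g')$ with $g'(i)\ge g(i)$ for all $i\ge lh(s)$. As $\breve M$ is forced to be nowhere dense, there are $(t,h)\le(s,g')$ and $\rho\in\omega^{<\omega}$ such that
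$$(t,h)\Vdash\breve M\cap[\sigma^\frown\rho]=\emptyset .$$

Since $t\setminus s\ge g$, some $A\in\mathcal B$ admits $t\setminus s$. This has two consequences.

- We have $t\ge g_A$, so $(t,\max(h,g_A))$ is a condition extending both $(t,h)$ and $(s,g_A)$.
- No value of $t\setminus s$ lies in $A$, so $\tau_A(t)=\tau_A(s)=\sigma$.

By $(+)$, some extension of $(t,\max(h,g_A))$ forces $\tau_A(\breve d)\in[\sigma^\frown\rho]$. It also forces $\tau_A(\breve d)\in\breve M$ and $\breve M\cap[\sigma^\frown\rho]=\emptyset$, a contradiction. ∎

*Remark.* Monotonicity plays no role in 1.2, and above it matters only for checking that certain pairs are conditions. So the same proof works for classical Hechler forcing, where "strictly increasing" is dropped from the definition. In [BJS] that case calls for a second notion of rank.

The usual consequences ([BJS, 2.4, 2.5]) follow at once. Here $unif(\mathcal M)$ is the least size of a non-meager set, and $cov(\mathcal M)$ is the least number of meager sets covering the reals.

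**2.2. Corollary.** *Let $d$ be Hechler over $V$.*

*(i) In $V[d]$ there is a Luzin set of size $2^\omega$. Hence $unif(\mathcal M)=\omega_1$ and $cov(\mathcal M)=2^\omega$ in $V[d]$.*

*(ii) If $V_0\subseteq V$ is an inner model of $ZFC$ with $\omega_1^{V_0}=\omega_1^V$, then no real of $V[d]$ is eventually different from all reals of $V_0[d]$.*

*Proof.* Being ccc and of size $2^\omega$, $\mathbb D$ preserves cardinals and the value of $2^\omega$.

(i) Take $\mathcal A$ of size $2^\omega$. By 2.1(a) applied to singletons, the map $A\mapsto\tau_A(d)$ is countable-to-one. So its range has size $2^\omega$, and it is Luzin by 2.1(a). Its subsets of size $\omega_1$ are non-meager, and fewer than $2^\omega$ meager sets cannot cover it.

(ii) Choose $\mathcal A$ of size $\omega_1$ and the functions $f_A$ in $V_0$. Then every $\tau_A(d)$ lies in $V_0[d]$, and 2.1(b) applies. ∎

## § 3. Application II — a small maximal almost disjoint family

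The next result is obtained in [BJS, 2.2] by reopening the rank argument and adding a chain of elementary submodels. We keep the sets $C_\alpha$ defined there, and prove maximality from 1.2 and the pressing down lemma.

**3.1. Theorem** (Brendle, Judah and Shelah). *If $d$ is Hechler over $V$, then $V[d]$ contains a maximal a.d. family of size $\omega_1$.*

*Proof.* In $V$, fix a partition $\langle C_n;\ n<\omega\rangle$ of $\omega$ into infinite sets. For $\omega\le\alpha<\omega_1$, fix bijections $e_\alpha:\omega\to\alpha$ and pairwise almost disjoint infinite sets $A_\alpha$. In $V[d]$, put $r_\alpha=\tau_{A_\alpha}(d)$ and define recursively
$$C_\alpha=\{r_\alpha(n);\ n<\omega\text{ and } r_\alpha(n)\notin C_{e_\alpha(m)}\text{ for all }m<n\}.$$
Then $C_\alpha\cap C_{e_\alpha(m)}\subseteq\{r_\alpha(0),\dots,r_\alpha(m)\}$. So the infinite sets among the $C_\alpha$ ($\alpha<\omega_1$) form an infinite a.d. family of size at most $\omega_1$. A countably infinite a.d. family is never maximal, so it remains to prove maximality.

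Suppose that $p$ forces $\breve C\subseteq\omega$ to be infinite and to meet each $\breve C_\alpha$ in a finite set. For $\omega\le\alpha<\omega_1$, choose $(s_\alpha,g_\alpha)\le p$ and $k_\alpha<\omega$ with
$$(s_\alpha,g_\alpha)\Vdash\breve C\cap\breve C_\alpha\subseteq k_\alpha ,$$
and let $\ell_\alpha=lh(\tau_{A_\alpha}(s_\alpha))$. Since $e_\alpha\restriction\ell_\alpha$ is a finite sequence of ordinals below $\alpha$, the pressing down lemma gives an uncountable $S$ on which $(s_\alpha,k_\alpha,\ell_\alpha,e_\alpha\restriction\ell_\alpha)$ has a constant value $(s,k,\ell,e)$.

Let $g$ be given by 1.2 for the sets $A_\alpha$ and the functions $g_\alpha$ ($\alpha\in S$). Increasing one of these $g_\alpha$ beyond $s$, we get $(s,g')\le p$ with $g'(i)\ge g(i)$ for all $i\ge lh(s)$. By the choice of $p$, there are $(t,h)\le(s,g')$ and $j\ge k$ such that
$$(t,h)\Vdash j\in\breve C\setminus\bigcup_{m<\ell}\breve C_{e(m)} .$$
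Pick $\alpha\in S$ such that $A_\alpha$ admits $t\setminus s$. Then $(t,\max(h,g_\alpha))$ extends both $(t,h)$ and $(s,g_\alpha)$, and $\tau_{A_\alpha}(t)=\tau_{A_\alpha}(s)$ has length $\ell$. By $(+)$, a further extension forces $\breve r_\alpha(\ell)=j$. As $e_\alpha\restriction\ell=e$, it forces $j\in\breve C\cap\breve C_\alpha$. This contradicts $j\ge k$. ∎

## References

[BD] J. Baumgartner and P. Dordal, *Adjoining dominating functions,* Journal of Symbolic Logic, vol. 50 (1985), pp. 94–101.

[Br] J. Brendle, *Combinatorial properties of classical forcing notions,* Annals of Pure and Applied Logic, vol. 73 (1995), pp. 143–170; arXiv:math/9309205.

[BJS] J. Brendle, H. Judah and S. Shelah, *Combinatorial properties of Hechler forcing,* Annals of Pure and Applied Logic, vol. 58 (1992), pp. 185–199; arXiv:math/9211202.

[BL] J. Brendle and B. Löwe, *Solovay-type characterizations for forcing-algebras,* Journal of Symbolic Logic, vol. 64 (1999), pp. 1307–1323; arXiv:math/9703203.

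[GS] M. Gitik and S. Shelah, *More on simple forcing notions and forcings with ideals,* Annals of Pure and Applied Logic, vol. 59 (1993), pp. 219–238.

[Ku] K. Kunen, *Set theory,* North-Holland, Amsterdam, 1980.

[LR] G. Łabędzki and M. Repický, *Hechler reals,* Journal of Symbolic Logic, vol. 60 (1995), pp. 444–458.

[Pa] J. Palumbo, *Unbounded and dominating reals in Hechler extensions,* Journal of Symbolic Logic, vol. 78 (2013), pp. 275–289; arXiv:1201.2932.
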